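\documentclass[10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\St}{\Delta}
\newcommand{\Cs}{\nabla}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tbox}{\mathbin{\widetilde\boxtimes}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
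\newtheorem{Example}[Theorem]{Example}

\title{Ringel self-duality of Schubert varieties\\ and of truncations of category $\mathcal O$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Soergel, the principal block of the BGG category $\mathcal O$ is Ringel self-dual. Equivalently, so is the category of Schubert-constructible perverse sheaves on a flag variety. Every Schubert variety defines a highest weight subcategory, and we determine which of these are Ringel self-dual.

Let $X_w$ be a Schubert variety in the full flag variety of a symmetrisable Kac--Moody group. We show that its category of perverse sheaves in characteristic zero is Ringel self-dual if and only if $w=w_Iw_J$, where $w_I$ and $w_J$ are the longest elements of two finite standard parabolic subgroups with $I\cap J=\emptyset$. For every other $w$, the Ringel dual does not come from any Schubert variety of this kind. In finite type the same elements give the self-dual categories in characteristic $p\geq5$, and in types $A$, $D$, $E$ they do so in every characteristic.

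The proof recovers the roots on the edges of the Bruhat order from a single extension group. It follows that a Ringel self-duality acts on the Weyl group as a two-sided translation, up to a relabelling of the simple reflections.
\end{abstract}

\section{Introduction}

Highest weight categories were defined by Cline, Parshall and Scott \cite{CPS}. Ringel \cite{Rin} attached to each quasi-hereditary algebra a second one, its Ringel dual. The two basic instances in which an algebra agrees with its Ringel dual come from Lie theory. They are the Schur algebras $S(n,r)$ with $n\geq r$, by Donkin \cite{Don}, and the blocks of category $\mathcal O$, by Soergel \cite{Soe}. Soergel's theorem has a geometric proof by the Radon transform on the flag variety \cite{BBM} (see also \cite{Yun}), and a proof by quasi-hereditary covers \cite{Cru1}.

It is harder to decide which members of a given family are Ringel self-dual, because one has to exclude equivalences of unknown origin. Erdmann and Henke did this for the Schur algebras $S(2,r)$ \cite{EH}. Coulembier and Mazorchuk computed the Ringel duals of the blocks of parabolic category $\mathcal O$ and found that some are not self-dual \cite{CM}. Recently, Cruz \cite{Cru2} determined the simply laced Dynkin diagrams that support a Ringel self-dual path algebra. His method is to find the symmetry that self-duality forces on the Auslander--Reiten quiver, and then to decide when that symmetry can occur.

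We follow this plan in the setting of Soergel's theorem. Let $W$ be the Weyl group of a symmetrisable Kac--Moody group, with simple reflections $S$. A non-empty finite ideal $\Lambda$ of the Bruhat order defines a closed union of Schubert cells in the full flag variety. Its Schubert-constructible perverse sheaves, with coefficients in an algebraically closed field $k$, are the modules over a basic quasi-hereditary algebra $A_\Lambda$. We call these algebras \emph{truncations}. For the Schubert variety $X_w$ we have $\Lambda=[e,w]$, and we write $A_w$.

\begin{enumerate}[(Q)]
\item Which truncations are Ringel self-dual, and what symmetry of the Weyl group is responsible for it?
\end{enumerate}

A necessary condition is that $\Lambda$ be a self-dual poset. Gaetz and Gao \cite{GG} classified the self-dual intervals $[e,w]$ in symmetric groups, and showed that their characterisation does not extend to all finite Coxeter groups. Ringel self-duality turns out to be strictly stronger, and its classification is the same in all types. If $I\subseteq S$ generates a finite subgroup $W_I$, we write $w_I$ for its longest element.

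\begin{thmintro}\label{thmA}
Assume that $k$ has characteristic zero. The following assertions are equivalent.
\begin{enumerate}[(1)]
\item $A_\Lambda$ is Ringel self-dual.
\item The Ringel dual of $A_\Lambda$ is Morita equivalent to a truncation for some symmetrisable Kac--Moody group.
\item $\Lambda=[e,w_Iw_J]$ for disjoint subsets $I,J\subseteq S$ with $W_I$ and $W_J$ finite.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds in every characteristic, and the self-duality can be chosen to send $\Cs_x$ to $\St_{w_Ixw_J}$.
\end{thmintro}

Soergel's theorem for the principal block is the case $I=\emptyset$, $J=S$. The subgroup $W_{I\cup J}$ need not be finite, so Theorem \ref{thmA} also gives self-dual algebras of affine and indefinite type. For finite Weyl groups the classification extends to modular coefficients.

\begin{thmintro}\label{thmB}
Assume that $W$ is finite, and that either $\operatorname{char}k\geq5$ or $W$ is simply laced. Then assertions (1) and (3) of Theorem \ref{thmA} are equivalent.
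\end{thmintro}

\begin{corintro}\label{corC}
Let $\mathfrak g$ be a complex semisimple Lie algebra, and let $w$ be an element of its Weyl group. The Serre subcategory of $\mathcal O$ generated by the Verma module $M(w\cdot(-2\rho))$ is Ringel self-dual if and only if $w=w_Iw_J$ with $I\cap J=\emptyset$.
\end{corintro}

Decomposition numbers cannot prove these results: in type $A_3$ there are two truncations with the same decomposition matrix, only one of which is self-dual (Example \ref{exA3}). We use a finer invariant. Every covering relation in $[e,w]$ determines a line in $\Ext^1(\St_e,\St_w)$, and monodromy identifies these lines with the lines spanned by the corresponding roots. A self-duality therefore acts linearly on roots. We deduce that it comes from a map $x\mapsto uxv$, and we classify the lower intervals that such a map can reverse.

Several ingredients have predecessors. The role of the root-labelled Bruhat graph in category $\mathcal O$ is known from Fiebig's work \cite{Fie}. In finite type, first extension groups between Verma modules were studied by Mazorchuk \cite{Maz} and described in terms of roots by Abe \cite{Abe}. Equation \eqref{cartan} below is a rescaled form of the Cartan equivalence of Richmond and Slofstra \cite{RS}. The self-dualities themselves combine the Radon transform of \cite{BBM} with the long intertwining functor (see \cite{CGY}).

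Section \ref{prelim} fixes notation and collects facts on standard objects. Section \ref{properties} derives the symmetry imposed by self-duality. Section \ref{classification} classifies the intervals with this symmetry, constructs the self-dualities, and proves the results above.

\section{Preliminaries}\label{prelim}

All categories and functors are linear over the algebraically closed field $k$.

\subsection{Weyl groups and roots}

We refer to \cite{BB,Kac,Kum} for background. Let $(a_{st})_{s,t\in S}$ be a symmetrisable generalised Cartan matrix. Its Weyl group $W$ acts on $Q=\bigoplus_s\mathbb Z\alpha_s$ by $s\alpha_t=\alpha_t-a_{st}\alpha_s$. By a \emph{root} we always mean a real root, and we identify a positive root $\beta$ with its reflection $r_\beta$. For a covering relation $x\lessdot y$, let $\beta_{xy}$ be the positive root with $y=r_{\beta_{xy}}x$. The support $\supp w$ is $\{s\in S\colon s\leq w\}$.

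Put $N(x)=\{\beta>0\colon x^{-1}\beta<0\}$. This is the set of reflections $r$ with $rx<x$, and it has $\ell(x)$ elements. Writing $\oplus$ for symmetric difference, we have
\begin{equation}\label{cocycle}
N(xy)=N(x)\oplus xN(y)x^{-1}.
\end{equation}

\begin{Def}
The field $k$ \emph{separates roots} if any two distinct positive roots are linearly independent in $Q_k=Q\otimes k$.
\end{Def}

This holds in characteristic zero. It also holds under the hypotheses of Theorem \ref{thmB}. Indeed, in a finite root system two distinct positive roots can be moved by $W$ into the span of two simple roots. There their determinant has absolute value $1$, $2$ or $3$, and only $1$ in the simply laced case.

\begin{Lemma}\label{bases}
Let $\Gamma$ be a linearly independent set of roots whose reflections generate $W$. Assume that $\langle\gamma,\delta^\vee\rangle\leq0$ for all $\gamma\neq\delta$ in $\Gamma$. Then $\Gamma=\{\varepsilon_su\alpha_s\colon s\in S\}$ for some $u\in W$ and some signs $\varepsilon_s$ that are constant on each component of the Dynkin diagram.
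\end{Lemma}
\begin{proof}
Normalise all roots to unit length for an invariant form. Since Cartan numbers are integers, the inner products of distinct elements of $\Gamma$ are of the form $-\cos(\pi/m)$ or are at most $-1$. So $\Gamma$ is a root basis in the sense of \cite{HRT}. For each conjugacy class of reflections, $W$ has a character that is $-1$ on this class and $1$ on the other reflections. Hence $\Gamma$ meets every class, and $W\Gamma$ is the whole root system. By \cite[Theorem 4.1]{HRT}, two root bases of an irreducible root system of finite rank are $W$-conjugate up to sign. We apply this to each irreducible component.
\end{proof}

\subsection{Quasi-hereditary structures and Ringel duality}

For a quasi-hereditary algebra $A$, let $\F(\St)$ and $\F(\Cs)$ be the exact categories of modules with standard and costandard filtrations. If $R$ is the Ringel dual of $A$, there is an exact equivalence $\F(\Cs_A)\to\F(\St_R)$ taking the costandard modules to the standard modules \cite{Rin}. The algebra $A$ is \emph{Ringel self-dual} if $A$ and $R$ have equivalent highest weight categories. Equivalently, there is an exact equivalence $\F(\Cs_A)\to\F(\St_A)$ taking the costandard modules to the standard modules.

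We also use a theorem of Coulembier \cite{Cou}: if a finite-dimensional algebra has a simple preserving duality, then all its quasi-hereditary structures have the same standard modules.

\subsection{Perverse sheaves on Schubert varieties}

Let $G\supset B$ be the complex Kac--Moody group and its Borel subgroup. The torus $T$ with character group $Q$ acts on $G/B$ and preserves the Schubert cells $C_x=BxB/B$. The Schubert variety $X_w=\overline{C_w}$ is normal \cite{Kum}. It depends only on the Cartan submatrix indexed by $\supp w$.

Let $D_\Lambda$ be the bounded derived category of sheaves of $k$-vector spaces on $\bigcup_{x\in\Lambda}C_x$ that are constructible along the cells. Write $j_x$ for the inclusion of $C_x$. The perverse heart of $D_\Lambda$ is a highest weight category with simple objects $L_x$, and with
\[
\St_x=j_{x!}k[\ell(x)],\qquad \Cs_x=j_{x*}k[\ell(x)],\qquad x\in\Lambda.
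\]
Its bounded derived category is $D_\Lambda$ \cite[3.2, 3.3]{BGS}. This heart is the module category of $A_\Lambda$. Verdier duality fixes $L_x$ and exchanges $\St_x$ and $\Cs_x$.

The $B$-equivariant complexes act by convolution on the right. We have $\St_x*\St_y\cong\St_{xy}$ and $\Cs_x*\Cs_y\cong\Cs_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$. Moreover, $-*\Cs_x$ and $-*\St_{x^{-1}}$ are inverse equivalences. See \cite{BBM,BY} and \cite[Chapter 7]{Ach}; the proofs apply to any coefficient field. The following lemma is well known in characteristic zero.

\begin{Lemma}\label{standard}
The following assertions hold.
\begin{enumerate}[(a)]
\item $\Hom(\St_x,\St_y)$ has dimension one if $x\leq y$, and it is zero otherwise. Its non-zero elements are injective.
\item If $x\lessdot y$, then $\dim\Ext^1(\St_x,\St_y)=1$.
\item If $\ell(z)=\ell(x)+2$, then $\dim\Ext^1(\St_x,\St_z)\leq2$.
\end{enumerate}
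\end{Lemma}
\begin{proof}
By adjunction, $\Ext^n(\St_x,\St_y)=H^{n-\ell(x)}(C_x,j_x^!\St_y)$, which vanishes unless $x\leq y$. Let $x\lessdot y$. By normality, $C_x\cup C_y$ is a smooth open subset of $X_y$, and $C_x$ is a smooth divisor in it. So $j_x^!\St_y$ has constant cohomology sheaves of rank one in degrees $-\ell(x)$ and $1-\ell(x)$, and no others. This proves (b), and shows that $\Hom(\St_x,\St_y)\neq0$.

Let $s\in S$, and let $\pi\colon G/B\to G/P_s$ be the corresponding $\mathbb P^1$-bundle. Suppose that $xs>x$. Then $M=\St_x*L_s=\pi^*\pi_*\St_x[1]$ is perverse, and its composition factors $L_z$ satisfy $zs<z$. Convolving $\St_x$ with the composition series of $\St_s$ and $\Cs_s$ gives triangles
\begin{equation}\label{triangles}
\St_x\to\St_{xs}\to M\to,\qquad M\to\St_x*\Cs_s\to\St_x\to.
\end{equation}
By the first triangle and induction, $[\St_y:L_e]=1$ for every $y$.

If $zs<z$, then $L_z=\pi^*K[1]$ with $K$ perverse. Since $\pi_*\St_y$ lies in non-negative perverse degrees, we get $\Hom(L_z,\St_y)=\Hom(K,\pi_*\St_y[-1])=0$. Thus every $\St_y$ has socle $L_e$. The image of a non-zero map $\St_x\to\St_y$ contains $L_e$, so the kernel does not, and the map is injective. Restriction to socles therefore embeds $\Hom(\St_x,\St_y)$ in $k$. Composing maps along a chain of covers completes the proof of (a).

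For (c) we use induction on $\ell(z)$. Choose $s$ with $zs<z$, so that
\[
\Ext^1(\St_x,\St_z)\cong\Ext^1(\St_x*\Cs_s,\St_{zs}).
\]
If $xs<x$, then $\St_x*\Cs_s\cong\St_{xs}$ and induction applies. Otherwise \eqref{triangles} bounds the dimension by
\[
\dim\Ext^1(\St_{xs},\St_{zs})+\dim\Hom(\St_x,\St_{zs})+\dim\Ext^1(\St_x,\St_{zs})\leq0+1+1.\qedhere
\]
\end{proof}

\section{Properties of Ringel self-dual truncations}\label{properties}

We first show that the exact category $\F(\St)$ remembers the roots $\beta_{xy}$, up to scalars and a common linear transformation. We then use this to describe the bijection underlying a Ringel duality between two truncations.

\subsection{Roots as lines in an extension group}

Our perverse sheaves have locally constant cohomology along $T$-orbits. So each cocharacter $\lambda$ of $T$ defines a natural automorphism $m_\lambda$ of them, the monodromy along $\lambda$ \cite{Ver} (see also \cite[Appendix A]{BY}). It satisfies $m_{\lambda+\nu}=m_\lambda m_\nu$, commutes with restriction to $T$-stable subvarieties, and is trivial on equivariant objects such as $\St_x$.

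Consider an extension $0\to\St_y\to E\to\St_x\to0$. The endomorphism $m_\lambda-1$ of $E$ induces a map $\St_x\to\St_y$. This map is additive in $\lambda$, because $(m_\lambda-1)(m_\nu-1)=0$ on $E$. We obtain a linear map
\[
\mu\colon\Ext^1(\St_x,\St_y)\to\Hom(\St_x,\St_y)\otimes Q_k,
\]
which is compatible with pullbacks and pushouts along maps between standard objects. For $x\leq y$ we identify the target with $Q_k$. By Lemma \ref{standard}(a), this identification is unique up to a scalar.

\begin{Lemma}\label{edge}
If $x\lessdot y$, then $\mu(\Ext^1(\St_x,\St_y))=k\beta_{xy}$.
\end{Lemma}
\begin{proof}
Put $\beta=\beta_{xy}$. Let $Z\cong\mathbb A^1$ be the orbit of $xB$ under the root subgroup of $-\beta$. Then $Z\setminus\{xB\}\subseteq C_y$, and $T$ acts on $Z$ with weight $-\beta$. The weights of the tangent space of $C_x$ at $xB$ are positive roots. Hence $Z$ is transversal to the divisor $C_x$ in $C_x\cup C_y$.

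Up to a common shift, $\St_x$ and $\St_y$ restrict on $Z$ to the skyscraper sheaf at the origin and to $j_!k[1]$, where $j\colon\mathbb C^\times\to\mathbb A^1$. By transversality and the costalk computation in Lemma \ref{standard}, restriction is bijective on $\Hom$ and $\Ext^1$ between these objects.

Describe perverse sheaves on $Z$ by their nearby cycles, their vanishing cycles, and the maps $\mathrm{can}$ and $\mathrm{var}$. A non-split extension of the skyscraper by $j_!k[1]$ has nearby cycles $k$ and vanishing cycles $k^2$, with $\mathrm{can}$ injective and $\mathrm{var}\neq0$. Its monodromy $m$ for the standard rotation acts on the vanishing cycles by $1\pm\mathrm{can}\circ\mathrm{var}$, so $m\neq1$. Finally, on $Z$ we have
\[
m_\lambda-1=m^{-\langle\beta,\lambda\rangle}-1=-\langle\beta,\lambda\rangle(m-1).\qedhere
\]
\end{proof}

Fix $w\in W$. For $x\leq y\leq w$, the embeddings $\St_e\to\St_x$ and $\St_y\to\St_w$ induce a map
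\[
\Ext^1(\St_x,\St_y)\to\Ext^1(\St_e,\St_w).
\]
Its image $E_{xy}$ does not depend on the choice of embeddings. Let $V_w$ be the sum of the $E_{xy}$ over all covers $x\lessdot y$ in $[e,w]$. These spaces are defined purely in terms of $\F(\St)$ and its standard objects.

\begin{Prop}\label{lines}
Assume that $k$ separates roots and that $\supp w=S$. Then $\mu$ restricts to an isomorphism $V_w\to Q_k$, which takes $E_{xy}$ to $k\beta_{xy}$ for every cover $x\lessdot y$ in $[e,w]$.
\end{Prop}
\begin{proof}
Let $x\lessdot y$. The composite $\St_e\to\St_x\to\St_y\to\St_w$ is non-zero. By Lemmas \ref{standard}(b) and \ref{edge}, $E_{xy}$ is therefore a line with $\mu(E_{xy})=k\beta_{xy}$. In particular $\mu(E_{es})=k\alpha_s$. So it suffices to show that the lines $E_{es}$, $s\in S$, span $V_w$.

Let $y\lessdot z$ be a cover in $[e,w]$ with $y\neq e$, and choose $x\lessdot y$. The Bruhat interval $[x,z]$ has exactly four elements $x,y,y',z$. The lines $E_{xy}$, $E_{xy'}$ and $E_{yz}$ lie in $E_{xz}$, which has dimension at most two by Lemma \ref{standard}(c). The first two lines are distinct, since $k$ separates roots. Hence $E_{yz}\subseteq E_{xy}+E_{xy'}$, and we conclude by induction on $\ell(y)$.
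\end{proof}

From now on, primes refer to a second symmetrisable Kac--Moody group.

\begin{Cor}\label{linear}
Assume that $k$ separates the roots of $W$ and of $W'$, and that the Ringel dual of $A_\Lambda$ is Morita equivalent to $A_{\Lambda'}$. The following assertions hold.
\begin{enumerate}[(a)]
\item There is an anti-isomorphism of posets $\psi\colon\Lambda'\to\Lambda$. In particular, $\Lambda=[e,w]$ and $\Lambda'=[e,w']$ for some $w$ and $w'$.
\item Replace $S$ by $\supp w$ and $S'$ by $\supp w'$. Then $\psi$ can be chosen together with a linear isomorphism $g\colon Q'_k\to Q_k$ such that $g(k\beta_{xy})=k\beta_{\psi(y)\psi(x)}$ for every cover $x\lessdot y$ in $\Lambda'$.
\end{enumerate}
\end{Cor}
\begin{proof}
By Coulembier's theorem, the Morita equivalence preserves standard modules. Composing it with the Ringel equivalence and Verdier duality, we obtain a contravariant exact equivalence $\F(\St')\to\F(\St)$ with $\St'_x\mapsto\St_{\psi(x)}$ for some bijection $\psi$. Lemma \ref{standard}(a) shows that $\psi$ is an anti-isomorphism. Both posets have a least element, so both have a greatest element.

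Since $\psi(e)=w$ and $\psi(w')=e$, the equivalence induces an isomorphism
\[
\Ext^1(\St'_e,\St'_{w'})\to\Ext^1(\St_e,\St_w).
\]
It takes $E_{xy}$ to $E_{\psi(y)\psi(x)}$, and hence $V_{w'}$ to $V_w$. Now (b) follows from Proposition \ref{lines}.
\end{proof}

\subsection{The symmetry imposed by Ringel duality}

\begin{Theorem}\label{translation}
Assume that the Ringel dual of $A_w$ is Morita equivalent to $A_{w'}$, where $\supp w=S$ and $\supp w'=S'$. Assume also that $\operatorname{char}k=0$, or that $W$ and $W'$ both satisfy the hypotheses of Theorem \ref{thmB}. Then there are $u,v,z\in W$ with $\supp z=S$ such that
\begin{equation}\label{reverse}
u\,[e,z]\,v=[e,w]\qquad\text{and}\qquad\ell(uxv)=\ell(w)-\ell(x)\ \text{ for all }x\leq z.
\end{equation}
\end{Theorem}
\begin{proof}
Let $\psi$ and $g$ be as in Corollary \ref{linear}. For $s\in S'$, let $\gamma_s$ be the root of the cover $\psi(s)\lessdot w$, and let $r_s\in W$ be its reflection. Then $g\alpha'_s=c_s\gamma_s$ with $c_s\in k^\times$. In particular, the $\gamma_s$ are linearly independent. Put $b_{st}=\langle\gamma_t,\gamma_s^\vee\rangle$.

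\begin{claim}\label{c1}
If $s_1\cdots s_m$ is a reduced word for $x\leq w'$, then $\psi(x)=r_{s_1}\cdots r_{s_m}w$. The reflections $r_s$ generate $W$.
\end{claim}
\begin{proof}[Proof of claim]
A cover $y\lessdot sy$ in $[e,w']$ has root $\alpha'_s$. The root of the cover $\psi(sy)\lessdot\psi(y)$ thus lies in $k\gamma_s$, and it equals $\gamma_s$ because $k$ separates roots. So $\psi(sy)=r_s\psi(y)$, and the formula follows by induction. Hence $[e,w]$ lies in one right coset of the subgroup generated by the $r_s$. This coset contains $e$ and $S$, so it is $W$.
\end{proof}

\begin{claim}\label{c2}
After changing the signs of some $\gamma_s$, we have $b_{st}\leq0$ for all $s\neq t$, and there are positive rational numbers $d_s$ such that
\begin{equation}\label{cartan}
d_sa'_{st}=d_tb_{st}\qquad\text{whenever }s\neq t\text{ and }st\leq w'.
\end{equation}
\end{claim}
\begin{proof}[Proof of claim]
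Let $s\neq t$ and $st\leq w'$. The cover $s\lessdot st$ has root $\alpha'_t-a'_{st}\alpha'_s$. By Claim \ref{c1}, its image joins $r_sw$ to $r_sr_tw$, and so has root $\pm r_s\gamma_t=\pm(\gamma_t-b_{st}\gamma_s)$. Thus $c_t\gamma_t-a'_{st}c_s\gamma_s$ is proportional to $\gamma_t-b_{st}\gamma_s$. In other words, the scalars $c_s$ solve \eqref{cartan} in $k$. This remains true when the signs of $\gamma_s$ and $c_s$ are changed together.

For any $s\neq t$, at least one of $st$ and $ts$ is below $w'$. Moreover, the integers $b_{st}$ and $b_{ts}$ have the same sign.

Suppose that $\operatorname{char}k=0$. Then $c_s/c_t$ is rational whenever $a'_{st}\neq0$. Rescaling the $c_s$ on each component of the Dynkin diagram gives a rational solution $(d_s)$. We make it positive by sign changes. Then \eqref{cartan} forces $b_{st}\leq0$.

In the remaining case, the off-diagonal entries $a'_{st}$ and $b_{st}$, and the products $a'_{st}a'_{ts}$ and $b_{st}b_{ts}$, have absolute value less than $\operatorname{char}k$. Hence $b_{st}=0$ exactly when $a'_{st}=0$. The Dynkin diagram of $W'$ is a forest, so we can choose the signs to make $b_{st}\leq0$ for all $s\neq t$. If both $st$ and $ts$ are below $w'$, then multiplying the two equations gives $a'_{st}a'_{ts}=b_{st}b_{ts}$ in $k$. Both products are non-negative, so they are equal in $\mathbb Z$. Therefore \eqref{cartan} prescribes just one positive ratio $d_s/d_t$ for each edge of the forest, and a solution exists.
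\end{proof}

Lemma \ref{bases} now applies to the $\gamma_s$. It provides $u\in W$ and an identification of $S'$ with $S$ under which $r_s=usu^{-1}$ and $b_{st}=a_{st}$. Fix a reduced word $\mathbf w$ for $w'$.

\begin{claim}\label{c3}
A subword of $\mathbf w$ is reduced in $W'$ if and only if it is reduced in $W$.
\end{claim}
\begin{proof}[Proof of claim]
Define $h\colon Q'\otimes\mathbb Q\to Q\otimes\mathbb Q$ by $h\alpha'_s=d_s\alpha_s$. If $s$ occurs before $t$ in $\mathbf w$, then $s=t$ or $st\leq w'$. In both cases $h(s\alpha'_t)=s\,h(\alpha'_t)$, by \eqref{cartan}.

Let $s_1\cdots s_m$ be a subword, and let $i<j\leq m$. The root $s_{i+1}\cdots s_{j-1}\alpha'_{s_j}$ lies in the span of $\alpha'_{s_{i+1}},\dots,\alpha'_{s_j}$, and $h$ intertwines the two actions of $s_i$ on this span. It follows that
\[
h(s_1\cdots s_{j-1}\alpha'_{s_j})=d_{s_j}\,s_1\cdots s_{j-1}\alpha_{s_j},\qquad 1\leq j\leq m.
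\]
A word is reduced exactly when all its roots of this form are positive. Since $h$ preserves signs, the claim follows.
\end{proof}

Let $z\in W$ be the product of $\mathbf w$, and put $v=u^{-1}w$. By Claim \ref{c3}, $\mathbf w$ is a reduced word for $z$, so $\supp z=S$. The reduced subwords of $\mathbf w$ represent exactly the elements of $[e,w']$ in $W'$, and exactly the elements of $[e,z]$ in $W$. If such a subword represents $x'\in W'$ and $x\in W$, then Claim \ref{c1} gives $\psi(x')=uxv$. Since $\psi$ is an anti-isomorphism onto $[e,w]$ and $\ell(x')=\ell(x)$, we obtain \eqref{reverse}.
\end{proof}

\section{Applications and classification}\label{classification}

\subsection{Intervals reversed by a two-sided translation}

\begin{Prop}\label{combinatorics}
Let $u,v,z,w\in W$ satisfy \eqref{reverse}, with $\supp z=S$. Then $w=w_Iw_J$ for disjoint subsets $I,J\subseteq S$ with $W_I$ and $W_J$ finite.
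\end{Prop}
\begin{proof}
Taking $x=e$ gives $w=uv$. The hypothesis and the conclusion split over the irreducible factors of $W$, so we assume that $W$ is irreducible. Put
\[
\cL=N(u^{-1})=\{\beta>0\colon u\beta<0\},\qquad\cR=N(v)=\{\beta>0\colon v^{-1}\beta<0\}.
\]

\begin{claim}\label{c4}
For $x\leq z$, the set of reflections $r$ with $rx\leq z$ is $\cL\oplus x\cR x^{-1}$. It has $\ell(w)$ elements.
\end{claim}
\begin{proof}[Proof of claim]
If $rx\leq z$, then by \eqref{reverse} exactly one of the inequalities $rx<x$ and $urxv<uxv$ holds. If $rx\not\leq z$, then also $urxv\not\leq w$, and neither holds. So the set in question is the disjoint union of $N(x)$ and $u^{-1}N(uxv)u$. Its size is $\ell(x)+\ell(uxv)=\ell(w)$. By \eqref{cocycle},
\[
u^{-1}N(uxv)u=\cL\oplus N(x)\oplus x\cR x^{-1},
\]
which gives the stated description.
\end{proof}

Taking $x=e$, we see that each simple root lies in exactly one of $\cL$ and $\cR$.

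\begin{claim}\label{c5}
Either $\cL\cap\cR=\emptyset$, or $W$ is finite and every positive root lies in $\cL\cup\cR$.
\end{claim}
\begin{proof}[Proof of claim]
Let $\mathcal C=\cL\cap\cR$, and let $\mathcal D$ be the set of positive roots outside $\cL\cup\cR$. By Claim \ref{c4},
\[
\mathcal C\cup\mathcal D=\{\beta>0\colon r_\beta\not\leq z\}.
\]
For $\beta>0$ and $s\in S$, say that $s\beta$ is obtained by \emph{raising} $\beta$ if $s\beta=\beta+m\alpha_s$ with $m>0$. In that case $r_\beta\alpha_s$ and $sr_\beta\alpha_s$ are positive, so $r_\beta<r_\beta s<sr_\beta s$. Thus $\mathcal C\cup\mathcal D$ is closed under raising.

If $\beta\in\mathcal C$, then $\beta+m\alpha_s$ lies in whichever of $\cL$ and $\cR$ contains $\alpha_s$, so it is not in $\mathcal D$. If $\beta\in\mathcal D$, then $\beta+m\alpha_s$ lies outside whichever of $\cL$ and $\cR$ does not contain $\alpha_s$, so it is not in $\mathcal C$. Hence $\mathcal C$ and $\mathcal D$ are each closed under raising.

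Suppose that $\mathcal C\neq\emptyset$. Being finite, $\mathcal C$ contains a root that cannot be raised, that is, a dominant root. An indecomposable Cartan matrix with a dominant positive real root is of finite type \cite[Theorem 4.3]{Kac}. So $W$ is finite.

If also $\mathcal D\neq\emptyset$, then $\mathcal D$ contains a dominant root too. The only dominant roots are the highest root $\theta$ and the highest short root $\theta'$. So these are distinct, and one lies in $\mathcal C$ and the other in $\mathcal D$. Now $\langle\theta',\theta^\vee\rangle=1$, so $\theta-\theta'=-r_\theta\theta'$ is a short positive root. Applying $u$ and $v^{-1}$ shows that it lies in the same set as $\theta$. Repeated raising takes it to $\theta'$, which is a contradiction.
\end{proof}

If $\cL\cap\cR\neq\emptyset$, we replace $(u,v,w)$ by $(w_0u,vw_0,w_0ww_0)$, where $w_0=w_S$. This preserves \eqref{reverse} and does not affect the conclusion. It replaces $\cL$ and $\cR$ by their complements. By Claim \ref{c5}, we may therefore assume that $\cL\cap\cR=\emptyset$.

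Then $\ell(w)=|\cL|+|\cR|$, and the count in Claim \ref{c4} gives
\begin{equation}\label{disjoint}
\cL\cap x\cR x^{-1}=\emptyset\qquad\text{for all }x\leq z.
\end{equation}
By Claim \ref{c4} again, $[e,z]$ is stable under left multiplication by $\cL$ and under right multiplication by $\cR$.

Put $I=\supp u$. If $s_1\cdots s_m$ is a reduced word for $u^{-1}$, then $\cL$ consists of the reflections $s_1\cdots s_i\cdots s_1$. So $\cL$ generates $W_I$, whence $W_I\subseteq[e,z]$. Moreover, for every $s\in I$ there is $x\in W_I$ with $xsx^{-1}\in\cL$. By \eqref{disjoint}, $s\notin\cR$, and so $s\in\cL$. Thus every element of $I$ is a descent of $u\in W_I$. This forces $W_I$ to be finite and $u=w_I$.

Similarly, $\cR$ generates $W_J$ for $J=\supp v$, and $W_J\subseteq[e,z]$. Every $s\in J$ lies in $x\cR x^{-1}$ for some $x\in W_J$. So $s\notin\cL$ and $s\in\cR$, and we get $v=w_J$. Finally, $I\cap J\subseteq\cL\cap\cR=\emptyset$.
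\end{proof}

\subsection{Ringel self-dual truncations and proof of the main results}

\begin{Theorem}\label{existence}
Let $I,J\subseteq S$ be disjoint, with $W_I$ and $W_J$ finite, and let $w=w_Iw_J$. In every characteristic there is an exact equivalence $\F(\Cs)\to\F(\St)$ for $A_w$ that sends $\Cs_x$ to $\St_{w_Ixw_J}$.
\end{Theorem}
\begin{proof}
Every element of $\Lambda=[e,w]$ is uniquely a product $ab$ with $a\in W_I$ and $b\in W_J$, and $\ell(ab)=\ell(a)+\ell(b)$. Let $H$ be the Levi subgroup of the standard parabolic subgroup $P_I$. It is a finite-dimensional reductive group. Put $B_H=B\cap H$, and let $U$ and $U^-$ be the unipotent radicals of $B_H$ and of its opposite. The multiplication map
\[
H\times^{B_H}P_J/B\to X_w
\]
is proper and bijective, hence a homeomorphism. So we have an $H$-equivariant locally trivial bundle $p\colon X_w\to H/B_H$ with fibre $P_J/B$.

For $b\in W_J$, let $\widetilde\St_b$ be the $H$-equivariant complex on $X_w$ whose restriction to the fibre $P_J/B$ is $\St_b$. For a complex $K$ on $H/B_H$, put $K\tbox\St_b=p^*K\otimes\widetilde\St_b$. For $a\in W_I$, the definition of convolution gives
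\[
\St_a\tbox\St_b\cong\St_{ab},\qquad\Cs_a\tbox\St_b\cong\Cs_a*\St_b.
\]
We turn costandard objects into standard objects first along the fibres and then along the base.

For the fibres, note that $\St_{w_J}\cong\St_{b^{-1}}*\St_{bw_J}$. Therefore
\begin{equation}\label{fibre}
\Cs_{ab}*\St_{w_J}\cong\Cs_a*\Cs_b*\St_{b^{-1}}*\St_{bw_J}\cong\Cs_a\tbox\St_{bw_J}.
\end{equation}
The variety $X_w$ is a union of fibres of $G/B\to G/P_J$, so $-*\St_{w_J}$ is an autoequivalence of $D_\Lambda$. In particular, the objects $\Cs_a\tbox\St_b$ generate $D_\Lambda$, and each has endomorphism ring $k$.

For the base, we use the averaging functors
\[
\Av^-(K)=\mathrm{act}_!(\omega_{U^-}\boxtimes K),\qquad\Av^+(K)=\mathrm{act}_*(k_U\boxtimes K),
\]
both on $X_w$ and on $H/B_H$. Here $\omega_{U^-}$ is the dualising complex. The first functor is left adjoint to the inclusion of the $U^-$-equivariant complexes. The second is right adjoint to the inclusion of the $U$-equivariant complexes. Hence they form an adjoint pair between these two full subcategories.

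For $a\in W_I$, let $C^-_a=U^-aB_H/B_H$ be the opposite cell, with standard and costandard objects $\St^-_a$ and $\Cs^-_a$. Put $n=\ell(w_I)$.

\begin{claim}\label{c6}
On $H/B_H$ we have $\Av^-\Cs_a\cong\St^-_a[n]$ and $\Av^+\St^-_a\cong\Cs_a[-n]$.
\end{claim}
\begin{proof}[Proof of claim]
For $c\in W_I$, adjunction and Verdier duality give
\[
\RHom(\Av^-\Cs_a,\Cs^-_c)=\RHom(\Cs_a,\Cs^-_c)
=R\Gamma_{\mathrm c}(C^-_c,\Cs_a|_{C^-_c})^*[\ell(c)-n].
\]
A cocharacter contracts $C^-_c$ to the point $cB_H$. By the contraction principle, the compactly supported cohomology above is the costalk of $\Cs_a|_{C^-_c}$ at that point.

The cell $C_c$ has a neighbourhood $C_c\times C^-_c$ in which $C_a$ corresponds to $C_c\times(C_a\cap C^-_c)$. So $\Cs_a|_{C^-_c}$ is the $*$-extension of $k[\ell(a)]$ from $C_a\cap C^-_c$. Its costalk at $cB_H$ is zero if $c\neq a$, and it is $k[\ell(a)]$ if $c=a$. The displayed complex is therefore zero for $c\neq a$ and $k[-n]$ for $c=a$. This proves the first isomorphism.

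For the second, we have
\[
\RHom(\St_c,\Av^+\St^-_a)=\RHom(\St_c,\St^-_a)=\RHom(\Cs^-_a,\Cs_c),
\]
and the same computation applies with $U$ and $U^-$ exchanged.
\end{proof}

The complex $\widetilde\St_b$ is $H$-equivariant, and locally over the base it is pulled back from the fibre. By the K\"unneth formula, both averaging functors commute with $-\tbox\St_b$. So for $M=\Cs_a\tbox\St_b$, Claim \ref{c6} gives
\[
\Av^-M\cong(\St^-_a\tbox\St_b)[n],\qquad\Av^+\Av^-M\cong M.
\]
The unit $M\to\Av^+\Av^-M$ is non-zero because $\Av^-M\neq0$. It is an isomorphism because $\End(M)=k$. These objects generate $D_\Lambda$, so $\Av^-$ is fully faithful on $D_\Lambda$.

Translation by a representative $\dot w_I\in H$ takes $\St^-_a\tbox\St_b$ to $\St_{w_Ia}\tbox\St_b$. Together with \eqref{fibre}, this shows that
\[
K\mapsto(\dot w_I)_*\Av^-(K*\St_{w_J})[-n]
\]
is a fully faithful triangulated functor that sends $\Cs_{ab}$ to $\St_{w_Iabw_J}$. It restricts to an exact equivalence between the extension closures $\F(\Cs)$ and $\F(\St)$.
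\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The implication $(3)\Rightarrow(1)$ is Theorem \ref{existence}, and $(1)\Rightarrow(2)$ is clear. Assume (2) in the situation of Theorem \ref{thmA}, or (1) in the situation of Theorem \ref{thmB}. In the latter case take $W'=W$ and $\Lambda'=\Lambda$. By Corollary \ref{linear}, $\Lambda=[e,w]$ and $\Lambda'=[e,w']$. We restrict both Cartan matrices to the supports of these elements. Then Theorem \ref{translation} and Proposition \ref{combinatorics} give (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The principal block of $\mathcal O$ is equivalent to the category of Schubert-constructible perverse sheaves on the flag variety, with $k=\mathbb C$ \cite[3.5]{BGS}. Depending on conventions, $M(x\cdot(-2\rho))$ corresponds to $\St_x$ or to $\St_{x^{-1}}$. So the Serre subcategory in question is the module category of $A_w$ or of $A_{w^{-1}}$. The condition on $w$ is invariant under inversion, and Theorem \ref{thmA} applies.
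\end{proof}

\subsection{Examples}

Coxeter elements correspond to acyclic orientations of the Dynkin diagram: an edge points from $s$ to $t$ if $s$ occurs before $t$. For these elements the answer is a condition on the orientation, as it is for the path algebras of \cite{Cru2}.

\begin{Cor}\label{coxeter}
Let $w$ be a Coxeter element, and let $k$ be as in Theorem \ref{thmA} or Theorem \ref{thmB}. Then $A_w$ is Ringel self-dual if and only if every vertex is a sink or a source.
\end{Cor}
\begin{proof}
The product $w_Iw_J$ with $I\cap J=\emptyset$ is a Coxeter element exactly when $I\cup J=S$ and no edge has both ends in $I$ or both ends in $J$. In that case all edges point from $I$ to $J$.
\end{proof}

\begin{Example}\label{exA3}
In type $A_3$, the intervals below $s_1s_3s_2$ and $s_1s_2s_3$ are both Boolean, and all Schubert varieties in them are smooth. So the two algebras have the same decomposition matrix. By Corollary \ref{coxeter}, only the first is Ringel self-dual.

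For $w=s_1s_2s_3$ the obstruction can be read off from Proposition \ref{lines}. The four covers in $[e,s_1s_3]$ give only two lines, spanned by $\alpha_1$ and $\alpha_3$. A self-duality would take this square to one of the squares $[s_i,w]$. Each of those gives three lines:
\[
\begin{array}{c|l}
[s_1,w]&\alpha_3,\quad\alpha_1+\alpha_2,\quad\alpha_1+\alpha_2+\alpha_3\\{}
[s_2,w]&\alpha_1,\quad\alpha_2+\alpha_3,\quad\alpha_1+\alpha_2+\alpha_3\\{}
[s_3,w]&\alpha_1,\quad\alpha_2,\quad\alpha_1+\alpha_2.
\end{array}
\]
\end{Example}

\begin{Cor}
Let $f_n$ be the number of $w\in S_n$ for which $A_w$ is Ringel self-dual, and put $f_0=1$. In every characteristic,
\[
\sum_{n\geq0}f_nq^n=\frac{(1-q)(1-2q)}{1-4q+4q^2-2q^3}=1+q+2q^2+6q^3+18q^4+52q^5+148q^6+\cdots.
\]
\end{Cor}
\begin{proof}
We count the products $w_Iw_J$ one component of the support at a time. A component with $m\geq1$ vertices has $2^m$ colourings by $I$ and $J$. The two constant colourings give the same element. For adjacent $s$ and $t$ in the component, we have $st\not\leq w_Iw_J$ exactly when $s\in J$ and $t\in I$. So every non-constant colouring is determined by the element, and the component contributes $2^m-1$ elements.

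Supports correspond to compositions of $n$, where a component with $m$ vertices gives a part $m+1$. The generating function is therefore $\bigl(1-q-\sum_{m\geq1}(2^m-1)q^{m+1}\bigr)^{-1}$, which simplifies to the stated fraction.
\end{proof}

For comparison, $22$ of the intervals $[e,w]$ in $S_4$ are self-dual as posets \cite{GG}.

\subsection{Open questions}

Our classification does not cover partial flag varieties. In positive characteristic, its necessity part covers only the cases in Theorem \ref{thmB}.

\begin{itemize}
\item Which Schubert varieties in $G/P$ are Ringel self-dual? There, intervals of length two can be chains and maps between standard objects need not be injective, so the proof of Proposition \ref{lines} does not apply.
\item Which further self-dualities occur when $k$ does not separate roots, in particular for affine Weyl groups in characteristic $p$?
\item Which subquotients attached to general Bruhat intervals $[v,w]$ are Ringel self-dual?
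\end{itemize}

\end{document}
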